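\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sol}{\mathrm{Sol}_3}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Wr}{\operatorname{Wr}}
\newcommand{\tr}{\operatorname{tr}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Elliptic Weingarten spheres in $\mathrm{Sol}_3$ and the Alexandrov and Hopf problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Weingarten surfaces, fully nonlinear elliptic equations, Alexandrov theorem, Hopf theorem, nodal domains, homogeneous spaces}

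\begin{document}

\begin{abstract}
We prove that every smooth elliptic Weingarten equation in the Thurston geometry $\Sol$ has at most one compact embedded solution up to translation, and that this solution, when it exists, is the only immersed sphere satisfying the equation. We also prove existence, and so solve the Hopf problem, for a scale invariant class of fully nonlinear equations with arbitrarily small positive mean curvature.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be an oriented surface immersed in a Riemannian $3$-manifold. It is an \emph{elliptic Weingarten surface} when its principal curvatures $\kappa_1\geq\kappa_2$ satisfy $W(\kappa_1,\kappa_2)=0$, where $W$ is smooth and symmetric, and $W_{\kappa_1}W_{\kappa_2}>0$ on $W^{-1}(0)$. Each component of $W^{-1}(0)$ defines its own equation, which can be written (see \cite[Section 3]{GM2}) as
\begin{equation}\label{eq:W}
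H=\phi(\mu),\qquad H=\frac{\kappa_1+\kappa_2}{2},\quad \mu=\frac{\kappa_1-\kappa_2}{2},
\end{equation}
with $\phi\in C^\infty(\R)$ even and $|\phi'|<1$. Constant mean curvature (CMC) surfaces correspond to constant $\phi$. The \emph{Hopf problem} asks for the immersed spheres that satisfy \eqref{eq:W}, and the \emph{Alexandrov problem} for the compact embedded solutions.

In homogeneous spaces with a $4$-dimensional isometry group, the Hopf problem for CMC surfaces was settled by Abresch and Rosenberg \cite{AR,AR2}. G\'alvez and Mira \cite{GM2} reduced the Weingarten case to a curvature bound for one rotational surface, and solved it in $\mathbb{H}^2\times\R$. Fern\'andez \cite{F} obtained that bound for uniformly elliptic equations in $\mathbb{S}^2\times\R$. In all these works the candidate sphere is found by solving an ODE.

The only Thurston geometry with no one-parameter groups of rotations is $\Sol$, and there no such candidate is available. For CMC surfaces, both problems were solved by Daniel and Mira \cite{DM} when $H>1/\sqrt3$, and by Meeks \cite{M} for all $H>0$. Meeks, Mira, P\'erez and Ros \cite{MMPR} later classified CMC spheres in every homogeneous $3$-manifold. These proofs use the variational nature of the CMC equation, through index, stability or flux. Equation \eqref{eq:W} has no such structure in general.

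Our first result is an Alexandrov theorem in $\Sol$ for every equation \eqref{eq:W}, uniformly elliptic or not (see Theorem \ref{th:alex}).

\medskip
\noindent{\bf Theorem A.} {\em An elliptic Weingarten equation in $\Sol$ has at most one compact embedded solution, up to left translation. If such a solution exists, it is a sphere whose left invariant Gauss map is a diffeomorphism, and every immersed sphere satisfying the equation is a left translate of it.}
\medskip

The second result removes the existence hypothesis for the equations with
\begin{equation}\label{eq:class}
\phi(0)>0,\qquad 0\leq\phi'\leq 1/5\quad\text{on }[0,\infty).
\end{equation}
If we write the equation as $\kappa_2=g(\kappa_1)$, this says that the umbilical constant is positive and $-1\leq g'\leq-2/3$. The condition is invariant under scaling of the curvatures, so it allows $H$ to be arbitrarily small (see Theorem \ref{th:hopf}).

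\medskip
\noindent{\bf Theorem B.} {\em If \eqref{eq:class} holds, there is exactly one immersed sphere in $\Sol$ satisfying \eqref{eq:W}, up to left translation, and it is embedded.}
\medskip

For constant $\phi$ this gives a new proof of Meeks' theorem. We do not solve the Hopf problem for every $\phi$. Outside \eqref{eq:class}, our results leave open whether an equation with no compact embedded solution can have immersed spheres. We make no claim that $1/5$ is optimal.

That compact embedded solutions are spheres follows from a remark in \cite{EGR}, and a sphere whose Gauss map is a diffeomorphism is unique by \cite{GM1}. The new step in Theorem A is that embeddedness forces the Gauss map to be a diffeomorphism. In \cite{DM} this property is deduced from index one, and in \cite{BGM}, for prescribed mean curvature in $\R^3$, from an existence theorem. We obtain it by a nodal argument, related to the one of \cite{DGP} for doubly symmetric planar domains. Theorem B follows the continuity scheme of \cite{DM} and, as in \cite{MMPR}, a degeneration produces an invariant surface. We exclude this surface by means of an elliptic equation for the Jacobian of the Gauss map and a Sturm comparison along its profile curve.

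Section \ref{sec:prelim} contains the preliminaries, and Section \ref{sec:emb} the proof of Theorem A. In Section \ref{sec:inv} we study surfaces invariant under vertical translations. Theorem B is proved in Section \ref{sec:hopf}.

\section{The elliptic Weingarten equation in $\Sol$}\label{sec:prelim}

We view $\Sol$ as $\R^3$ with the metric $e^{2z}dx^2+e^{-2z}dy^2+dz^2$; see \cite{DM}. Vectors are written by their components in the left invariant orthonormal frame $E_1=e^{-z}\partial_x$, $E_2=e^z\partial_y$, $E_3=\partial_z$. Left translations are generated by the Killing fields
$$F_1=\partial_x,\qquad F_2=\partial_y,\qquad F_3=(-X,Y,1),\qquad\text{where } X=xe^z,\quad Y=ye^{-z}.$$
The flow of $F_3$ is $\Phi_t(x,y,z)=(e^{-t}x,e^ty,z+t)$. The reflections in the planes $x=c$ and $y=c$ are isometries, and so is $\rho(x,y,z)=(y,x,-z)$.

Let $\Sigma$ be a connected oriented surface. The components $N=(N_1,N_2,N_3)$ of its unit normal form the \emph{left invariant Gauss map}. We take the shape operator to be $S=\nabla N$, so small spheres with the outward normal have positive curvatures. Put $\cB(v,w)=v_1w_2+v_2w_1$. The connection of $\Sol$ gives, for tangent vectors $v,w$,
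\begin{equation}\label{eq:S}
\langle Sv,w\rangle=\langle dN(v),w\rangle+\cB(v,N\times w).
\end{equation}
In particular $\tr dN=2H$. We write $J=\det dN$.

\begin{theorem}[{\cite[Section 4]{GM1}}]\label{th:GM}
Let $\Sigma_1,\Sigma_2$ be immersed spheres in $\Sol$ satisfying the same equation \eqref{eq:W}. If the Gauss map of $\Sigma_1$ is a diffeomorphism, then $\Sigma_2$ is a left translate of $\Sigma_1$.
\end{theorem}

Assume now that $\Sigma$ satisfies \eqref{eq:W}. Up to a factor, the linearized operator is
\begin{equation}\label{eq:L}
\cL u=\tr(A\,\nabla^2u)+q\,u,\qquad A=I-\frac{\phi'(\mu)}{\mu}\,(S-HI)>0,
\end{equation}
for some smooth function $q$. The solutions of $\cL u=0$ are the \emph{Jacobi fields}. Among them are $u_i=\langle F_i,N\rangle$, $i=1,2,3$.

A \emph{critical zero} of $u$ is a point where $u$ and $du$ vanish. Solutions of linear elliptic equations with smooth coefficients have the unique continuation property. Near a critical zero, the nodal set of a nontrivial solution consists of $k\geq2$ arcs crossing transversely, and the $2k$ sectors between them have alternating signs \cite{Be}. This also applies to the difference of two solutions of \eqref{eq:W}, written as graphs.

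For $U=(v_1,v_2,v_3)\colon\Sigma\to\R^3$, let $\Wr(v_1,v_2,v_3)=\det(U,dU(e_1),dU(e_2))$, where $(e_1,e_2,N)$ is a positive orthonormal frame.

\begin{lemma}\label{lem:Wr}
\begin{enumerate}
\item $J=\Wr(u_1,u_2,u_3)$. Thus $J(m)=0$ if and only if some nontrivial combination of $u_1,u_2,u_3$ has a critical zero at $m$.
\item Let $v_1,v_2$ be Jacobi fields with $v_1dv_2-v_2dv_1\neq0$ at $m$. Near $m$, the functions $\Wr(v_1,v_2,v)$, with $v$ a local Jacobi field, are exactly the solutions of a linear homogeneous elliptic equation. Its coefficients depend continuously on $\cL,v_1,v_2$ in the smooth topology.
\end{enumerate}
\end{lemma}

\begin{proof}
Left translations act on $F_1,F_2,F_3$ with determinant one, so we may check (1) at the origin. The map $U=(e^zN_1,e^{-z}N_2,N_3-XN_1+YN_2)$ equals $N$ there, and \eqref{eq:S} gives $\langle dU(v),w\rangle=\langle dN(w),v\rangle$ for tangent $v,w$. This proves (1).

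For (2), assume $v_1(m)\neq0$, and take local coordinates $(\alpha,r)$ with $\alpha=v_2/v_1$. Put $\beta=v/v_1$. Both $1$ and $\alpha$ solve the equation satisfied by $\beta$, so this equation has the form
\begin{equation}\label{eq:beta}
\beta_{\alpha\alpha}+c_1\beta_{\alpha r}+c_2\beta_{rr}+c_3\beta_r=0.
\end{equation}
Now $\Wr(v_1,v_2,v)$ is a fixed nonvanishing multiple of $\beta_r$, and differentiating \eqref{eq:beta} in $r$ gives an elliptic equation for $\beta_r$. Conversely, an $r$-primitive of a solution of that equation satisfies \eqref{eq:beta} after adding a function of $\alpha$.
\end{proof}

\section{Compact embedded elliptic Weingarten surfaces}\label{sec:emb}

In this section $\Sigma=\partial\Omega$ is a compact embedded solution of \eqref{eq:W}. Replacing $\phi$ by $-\phi$ if necessary, we assume that $N$ points outward.

We apply Alexandrov reflection in the $x$ and $y$ directions, as in \cite{EGR,DM}. After a left translation, $\Sigma$ is symmetric with respect to $x=0$ and $y=0$, and
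$$\Omega=\{(x,y,z):(y,z)\in\cU,\ |x|<\gamma(y,z)\},\qquad \cU=\{z_-<z<z_+,\ |y|<\lambda(z)\}.$$
Hence $\cU$ is a disk and $\Sigma$ is a sphere. Moreover, $u_1>0$ on $\Sigma\cap\{x>0\}$ and $u_2>0$ on $\Sigma\cap\{y>0\}$. The Jordan curves $C_1=\Sigma\cap\{x=0\}$ and $C_2=\Sigma\cap\{y=0\}$ are the zero sets of $u_1$ and $u_2$. They meet at two \emph{poles}, where $u_3=\pm1$.

\begin{lemma}\label{lem:top}
Let $U^+,U^-\subset\Sigma$ be disjoint open sets, invariant under both reflections, all of whose components meet both $C_1$ and $C_2$. Then near no point $m\in C_1\cup C_2$ are $U^\pm$ the sets $\{\pm v>0\}$ of a nontrivial solution $v$ of a linear elliptic equation with a critical zero at $m$.
\end{lemma}

\begin{proof}
Suppose that there is such a point, say on $C_2$. Let $\cQ$ be a closed quarter of $\Sigma$ containing $m$. It is a disk with one side in $C_1$ and the other in $C_2$. By symmetry, every component of $U^\pm\cap\cQ$ meets both sides.

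Also by symmetry, the curves $C_i$ through $m$ run inside sectors of $v$. So $\cQ$ meets at least three sectors at $m$, or at least two if $m$ is a pole. Number them starting from $C_2$. Within the component of the second sector, draw a simple arc through the interior of $\cQ$, leaving $m$ in that sector and ending at a point of $C_2$ that is not a pole. This arc cuts from $\cQ$ a disk that meets $C_1$ at most in $m$. Near $m$, the disk contains the first or the third sector. The component of that sector cannot cross the arc, so it misses $C_1$. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:nodal}
Let $v\not\equiv0$ be a Jacobi field on $\Sigma$, and let $i\in\{1,2\}$.
\begin{enumerate}
\item If $v$ is not a multiple of $u_i$, every nodal domain of $v$ meets $C_i$.
\item If, in addition, $v$ has exactly two zeros on $C_i$, then $v$ has no critical zeros and its nodal set is a single Jordan curve.
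\item If $v$ is even under both reflections, it has no critical zeros on $C_1\cup C_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that a nodal domain $G$ misses $C_i$. We may assume that $v>0$ and $u_i>0$ on $G$. Let $\bar v$ be $v$ on $G$ and $0$ elsewhere. By Hopf's boundary lemma, $c=\sup\bar v/u_i$ is finite. On $\{u_i>0\}$, the function $cu_i-\bar v$ is a nonnegative supersolution, so it is either zero or at least $\varepsilon u_i$ for some $\varepsilon>0$. The choice of $c$ excludes the second case. Hence $v=cu_i$ by unique continuation, which proves (1).

In case (2), it follows that $v$ has at most two nodal domains. On a sphere, a critical zero or a second nodal curve would produce at least three. Finally, (3) follows from (1) and Lemma \ref{lem:top}.
\end{proof}

The next lemma is the nonlinear counterpart of (3).

\begin{lemma}\label{lem:tang}
If $t\neq0$, then $\Sigma'=\Phi_t(\Sigma)$ is not tangent to $\Sigma$, with the same normal, at any point of $C_2$.
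\end{lemma}

\begin{proof}
The surface $\Sigma'$ has the same symmetry planes as $\Sigma$. We denote its data by $\Omega',\cU',\gamma'$. By compactness $\Sigma'\neq\Sigma$, so the two surfaces agree on no open set. Put $U^+=\Sigma\setminus\overline{\Omega'}$ and $U^-=\Sigma\cap\Omega'$. By Lemma \ref{lem:top}, it is enough to show that each component $G$ of $U^\pm$ meets $C_1$ and $C_2$.

Suppose that $G\subset\{x>0\}$, and let $G^*\subset\cU$ be its projection. We claim that $G^*\subset\cU'$. This is clear for $U^-$. For $U^+$, a point of $G^*$ outside $\overline{\cU'}$ can be joined to infinity by a path outside the disk $\overline{\cU'}$. Lifting this path until it reaches $\partial\cU$ gives a point of $G\cap C_1$, which is impossible.

Thus $\gamma-\gamma'$ is smooth and nonzero on $G^*$, and it vanishes on $\partial G^*$. At an interior extremum, $\Sigma'$ touches an $x$-translate of $\Sigma$ from one side, with the same normal. The strong maximum principle makes $\gamma-\gamma'$ constant on $G^*$, a contradiction. The argument for $C_2$ is the same.
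\end{proof}

\begin{lemma}\label{lem:u3}
The function $u_3$ has exactly two zeros on $C_2$.
\end{lemma}

\begin{proof}
The arc $C_2\cap\{x>0\}$ is given by $X=r(z)$, where $r(z)=e^z\gamma(0,z)$ is positive and tends to $0$ as $z\to z_\pm$. The flow $\Phi_t$ preserves $X$ and adds $t$ to $z$. So $u_3$ is a negative multiple of $r'$ along the arc, and Lemma \ref{lem:tang} says that $z\mapsto(r(z),r'(z))$ is injective. By Lemma \ref{lem:nodal}(3), the critical points of $r$ are nondegenerate. They are finite in number, since $u_3\neq0$ at the poles.

Let $M$ be the value of $r$ at its first local maximum. Along the initial increasing arc, write $r'=P_1(r)$. Suppose that $r$ returns to the value $M$. The first return occurs along an increasing arc $r'=P_2(r)$ that starts at a local minimum $M_0\in(0,M)$. Then $P_2(M_0)=0<P_1(M_0)$ and $P_2(M)\geq0=P_1(M)$. So $P_1$ and $P_2$ agree somewhere, which contradicts injectivity.

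The first local maximum is therefore the strict global maximum. Reversing $z$, so is the last one. Hence $r$ has a single critical point.
\end{proof}

\begin{theorem}\label{th:alex}
Let $\Sigma$ be a compact embedded solution of \eqref{eq:W} in $\Sol$. Then $\Sigma$ is a sphere, its Gauss map is a diffeomorphism, and $J>0$. Every immersed sphere and every compact embedded surface satisfying the same equation is a left translate of $\Sigma$. Some left translate of $\Sigma$ is invariant under $\rho$ and under the reflections in $x=0$ and $y=0$.
\end{theorem}

\begin{proof}
We show that no nontrivial combination of $u_1,u_2,u_3$ has a critical zero, by using Lemma \ref{lem:nodal}(2) repeatedly.

The field $v=u_3+\beta u_2$ agrees with $u_3$ on $C_2$. By Lemma \ref{lem:u3}, its nodal set is a Jordan curve. This curve separates the poles, so it meets $C_1$ and is different from $C_1$. The reflection in $x=0$ acts on it as a nontrivial involution with fixed points, and so with exactly two of them. Thus $v$ has exactly two zeros on $C_1$. The same is true of $u_3+\beta u_2+\alpha u_1$, which therefore has no critical zeros. For $u_2+\alpha u_1$ on $C_1$, and for $u_1$ on $C_2$, the only zeros are the two poles. These fields have no critical zeros either.

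By Lemma \ref{lem:Wr}, $J$ never vanishes, so $N$ is a diffeomorphism. At the highest point of $\Sigma$, comparison with the plane $z=z_+$ gives $dN\geq0$. Hence $J>0$. Uniqueness follows from Theorem \ref{th:GM}.

In particular, $\rho(\Sigma)$ is a left translate of $\Sigma$ with the same symmetry planes. So $\rho(\Sigma)=\Phi_t(\Sigma)$ for some $t$, and $\Phi_{t/2}(\Sigma)$ is invariant under $\rho$.
\end{proof}

We also obtain a theorem of Liebmann type.

\begin{corollary}
If \eqref{eq:W} implies $\kappa_1\kappa_2>0$, it has at most one compact immersed solution in $\Sol$, up to left translation.
\end{corollary}

\begin{proof}
The planes $x=c$ are totally geodesic hyperbolic planes. So all critical points of $x$ on a compact solution are nondegenerate extrema, and there are exactly two. Each regular level set is a single locally convex curve, with rotation index $\pm1$ in the Klein model by continuity. Such a curve is embedded, so Theorem \ref{th:alex} applies.
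\end{proof}

\section{Surfaces invariant under vertical translations}\label{sec:inv}

From now on we assume \eqref{eq:class}. In particular, $H\geq\phi(0)>0$.

\subsection{The structure equations}
Let $\Sigma$ be a complete, simply connected solution tangent to $F_3$. Put
$$h=\sqrt{1+X^2+Y^2},\qquad V=F_3/h,\qquad T=V\times N.$$
There are global coordinates $(t,s)$ on $\Sigma$ with $\partial_t=F_3$ and $\partial_s=T$, in which the metric is $h^2dt^2+ds^2$. The functions $X,Y$ and the components of $V,T,N$ depend only on $s$. Primes denote their $s$-derivatives. Put $P=XN_1$ and $Q=YN_2$. Then $N_3=P-Q$, and
\begin{equation}\label{eq:T}
hT=(YN_3-N_2,\ N_1+XN_3,\ -XN_2-YN_1),\qquad X'=-hN_2,\qquad Y'=hN_1.
\end{equation}
In the frame $(V,T,N)$, the form $\cB$ has the matrix
$$\begin{pmatrix}-\tau&-\ell&\eta\\-\ell&\tau-2p&\nu\\ \eta&\nu&2p\end{pmatrix},\qquad p=N_1N_2,\quad \tau=\frac{2XY}{h^2},\quad \ell=\frac{P+Q+(X^2-Y^2)N_3}{h^2},$$
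where $h\eta=h'=YN_1-XN_2$ and $1-h\nu=2N_2(N_2-YN_3)$. As an endomorphism, $\cB$ has square $I-E_3\otimes E_3$ and adjugate $-E_3\otimes E_3$. Hence
\begin{equation}\label{eq:id}
\tau^2+\ell^2+\eta^2+h^{-2}=1,\qquad \nu^2+4p^2-2p\tau=h^{-2},\qquad \ell^2+\tau^2-2p\tau=N_3^2.
\end{equation}

Since $dN(V)=0$, equation \eqref{eq:S} gives $\langle SV,V\rangle=\ell$ and $\langle SV,T\rangle=-\tau$. So $\mu^2=(H-\ell)^2+\tau^2$. From $\tr dN=2H$ and $F_3'=h\,\cB N$ we get
\begin{equation}\label{eq:frame}
N'=2HT-2pV,\qquad V'=\nu T+2pN,\qquad T'=-\nu V-2HN.
\end{equation}
Together with \eqref{eq:id}, this yields
\begin{equation}\label{eq:der}
p'=2H\nu-2p\eta,\qquad \eta'=h^{-2}+4p\tau-2H\ell,\qquad (h\nu)'=h(2H\tau-8Hp+2p\ell).
\end{equation}

Write $u_1=e^tg_1(s)$ and $u_2=e^{-t}g_2(s)$, so that $g_1g_2=p$. By \eqref{eq:frame},
\begin{equation}\label{eq:omega}
u_1du_2-u_2du_1=-2p\,dt+\frac{2H}{h}\,ds.
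\end{equation}

\begin{definition}
We call $\Sigma$ a \emph{tube} if there is $\Lambda>0$ with the following properties. The functions $X,Y,N_1,N_2$ are positive on $(0,\Lambda)$. We have $Y=N_2=0$ at $s=0$, and $X=N_1=0$ at $s=\Lambda$. The maps $s\mapsto-s$ and $s\mapsto2\Lambda-s$ correspond to the reflections in $y=0$ and $x=0$.
\end{definition}

\subsection{The linearized equation on a tube}
Let $\Sigma$ be a tube, and consider $s\in(0,\Lambda)$. By \eqref{eq:T} and \eqref{eq:frame}, both $X-Y$ and $N_3$ are strictly decreasing. Define
$$\delta=\frac{2H}{hp}>0,\qquad \xi=h\nu-\frac{4\eta}{\delta}.$$
Then $\xi\to1$ as $s\to0$, and $\xi\to-1$ as $s\to\Lambda$. By \eqref{eq:der} and \eqref{eq:omega},
\begin{equation}\label{eq:g}
\frac{g_1'}{g_1}=\eta+\frac{\delta}{2}(\xi-1),\qquad \frac{g_2'}{g_2}=\eta+\frac{\delta}{2}(\xi+1).
\end{equation}

Divide $\cL$ by $\langle AT,T\rangle$. In the frame $(V,T)$, the matrix $A$ becomes $\left(\begin{smallmatrix}a&b\\b&1\end{smallmatrix}\right)$, with
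$$a=\frac{\mu-\phi'(\mu)(\ell-H)}{\mu+\phi'(\mu)(\ell-H)},\qquad b=\frac{\phi'(\mu)\,\tau}{\mu+\phi'(\mu)(\ell-H)}.$$
By \eqref{eq:class},
\begin{equation}\label{eq:ab}
a\geq\frac23,\qquad 0\leq b\leq\frac14,\qquad \frac{4b}{a}\leq\frac{\tau}{\mu}.
\end{equation}
On functions of $s$, the operator reduces to $\cL_0f=f''+a\eta f'+q_0f$. Since $\nabla^2u(V,V)=u_{tt}/h^2+\eta u_s$ and $\nabla^2u(V,T)=(u_{ts}-\eta u_t)/h$, the equations $\cL u_1=\cL u_2=0$ read
\begin{equation}\label{eq:Lg}
\cL_0g_1=-\Big(\frac{a}{h^2}+\frac{b\delta}{h}(\xi-1)\Big)g_1,\qquad
\cL_0g_2=-\Big(\frac{a}{h^2}-\frac{b\delta}{h}(\xi+1)\Big)g_2.
\end{equation}
Computing $\cL_0g_2/g_2-\cL_0g_1/g_1$ from \eqref{eq:g} and from \eqref{eq:Lg}, we find
$$\delta'/\delta=-\delta\xi-(2+a)\eta+2b\xi/h.$$
The second identity in \eqref{eq:id} gives
$$\tfrac{\delta}{2}(1-\xi^2)=2Hh(2p-\tau)+4\eta\xi+8\eta^2/\delta.$$
Differentiating $\xi$, and using these two formulas and \eqref{eq:der}, we arrive at
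\begin{equation}\label{eq:xi}
\xi'=-\frac{\delta}{2}(1-\xi^2)-\frac{4\cR}{\delta},\qquad
\cR=\frac1{h^2}+4p\tau+2H^2-3H\ell+a\eta^2-\frac{2b\eta\xi}{h}.
\end{equation}

\begin{lemma}\label{lem:ineq}
The following statements hold on $(0,\Lambda)$.
\begin{enumerate}
\item If $N_3\geq1/2$ and $X\geq Y$, then $\cL_0g_1\leq0$.
\item If $|\xi|\leq1$, and either $|N_3|\leq1/2$ or $N_3(X-Y)\leq0$, then $\cR>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $\sigma=(N_2-YN_3)/N_1$, so that $h\delta(1-\xi)=4(h\eta+H\sigma)$. By \eqref{eq:Lg} and \eqref{eq:ab}, it suffices to prove that
\begin{equation}\label{eq:goal}
\tau(h\eta+H\sigma)\leq\mu.
\end{equation}
We have $h\eta=N_3-(X-Y)(N_1+N_2)\leq1$ and $\tau\leq\mu$. This gives \eqref{eq:goal} when $\sigma\leq0$.

Let $\sigma>0$. Then $Q>Y^2N_3\geq Y^2/2$, so $2P\geq1+2Q>1+Y^2$. Also $\tau\leq Y$. The first component of $\cB V=-\tau V-\ell T+\eta N$ gives
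$$h\eta+\ell\sigma=\frac{Y-\tau X}{N_1}=\frac{\tau(1-X^2+Y^2)}{2P}\leq\frac{Y}{1+Y^2}\leq\frac12.$$
Since $N_2^2\leq3/4$, we have $Y^2N_3\geq\frac23Q^2$. Therefore
$$\tau\sigma=\frac{2X^2}{h^2}\,\frac{Q-Y^2N_3}{P}\leq\frac{2Q-\frac43Q^2}{Q+\frac12}\leq\frac23,$$
where the last step amounts to $(2Q-1)^2\geq0$. So $\tau(h\eta+H\sigma)\leq\frac12\tau+\frac23|H-\ell|\leq\frac56\mu$.

(2) Note that $2H^2-3H\ell\geq-\frac98\max(\ell,0)^2$. Assume first that $|N_3|\leq1/2$. By \eqref{eq:id} and \eqref{eq:ab},
$$h^{-2}+4p\tau=1-2N_3^2+\ell^2+\tau^2-\eta^2,\qquad \frac{2b|\eta|}{h}\leq\frac{\eta^2}{8}+\frac{1}{2h^2}.$$
Hence $\cR\geq\frac12-\frac18\ell^2-\frac{11}{24}\eta^2-\frac12h^{-2}$. This is positive because $\ell^2+\eta^2+h^{-2}<1$.

Assume now that $N_3(X-Y)\leq0$. Then $\ell\leq(P+Q)/h^2$ and $|N_3|\leq\min(X,Y)$. So $(P+Q)^2=N_3^2+4PQ\leq h^2(\frac12+4PQ)$. Moreover, $4p\tau h^2=8PQ$ and $ah^2\eta^2-2bh|\eta|\geq-b^2/a\geq-3/32$. Thus
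$$h^2\cR\geq1+8PQ-\tfrac9{16}-\tfrac92PQ-\tfrac3{32}>0.\qedhere$$
\end{proof}

\begin{proposition}\label{pr:sturm}
On a tube, let $f$ solve $\cL_0f=0$ with $f(0)=1$ and $f'(0)=0$. If $f(\Lambda)<0$, then $f'(\Lambda)<0$.
\end{proposition}

\begin{proof}
Let $\tilde f$ be the solution with $\tilde f(\Lambda)=1$ and $\tilde f'(\Lambda)=0$. We will find $s_0\in(0,\Lambda)$ such that $f>0$ on $[0,s_0]$ and $\tilde f>0$ on $[s_0,\Lambda]$. This is enough. Indeed, if $f(\Lambda)<0$, then $f'\tilde f-f\tilde f'$ is negative at the first positive zero of $f$. This Wronskian has constant sign, and its value at $\Lambda$ is $f'(\Lambda)$.

By monotonicity, the conditions $N_3\geq1/2$, $X\geq Y$ hold on an interval $(0,s_+]$. Likewise, $N_3\leq-1/2$, $X\leq Y$ hold on an interval $[s_-,\Lambda)$. We put $s_+=0$ or $s_-=\Lambda$ if the corresponding interval is empty. On $I=[s_+,s_-]\cap(0,\Lambda)$, either $|N_3|\leq1/2$ or $N_3(X-Y)\leq0$.

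If $\xi$ vanishes in $I$, let $s_0$ be a zero. If $\xi>0$ on $I$, let $s_0=s_-$. If $\xi<0$ on $I$, let $s_0=s_+$. The limits of $\xi$ at $0$ and $\Lambda$ show that $s_0\in(0,\Lambda)$. The isometry $\rho$ exchanges the two ends of the profile and changes the sign of $\xi$. So it suffices to prove that $f>0$ on $[0,s_0]$, knowing that $s_0=s_+$ or $\xi(s_0)\geq0$.

On $[0,s_+]$ the function $g_1$ is a positive supersolution of $\cL_0$, with $g_1'(0)=0$. By Sturm comparison, $f>0$ and $f'/f\geq g_1'/g_1$ there. Assume now that $s_0>s_+$, and put
$$c=\frac{g_1(s_0)}{g_2(s_0)},\qquad g=g_1-cg_2,\qquad \zeta=\frac{g_1-cg_2}{g_1+cg_2}.$$
By \eqref{eq:g}, $\zeta'=-\frac\delta2(1-\zeta^2)$, and $0<\zeta<1$ on $(0,s_0)$. By \eqref{eq:xi} and Lemma \ref{lem:ineq}(2), $(\xi-\zeta)'<0$ at every point of $(s_+,s_0]$ where $\xi=\zeta$. Since $\xi(s_0)\geq0=\zeta(s_0)$, it follows that $\xi>\zeta$ on $(s_+,s_0)$. On this interval, \eqref{eq:Lg} gives
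$$\cL_0g=-\frac{a}{h^2}\,g-\frac{b\delta}{h}(g_1+cg_2)(\xi-\zeta)<0.$$
At $s_+$ we have $g'/g\leq g_1'/g_1\leq f'/f$. The function $e^{\int a\eta}(f'g-fg')$ is thus nonnegative at $s_+$, and it increases strictly as long as $f>0$. Hence $f/g$ increases, and $f>0$ on $[s_+,s_0)$. At $s_0$ we obtain $-f(s_0)g'(s_0)>0$, so $f(s_0)>0$ as well.
\end{proof}

\section{Existence of spheres and the Hopf problem}\label{sec:hopf}

Fix $\phi$ satisfying \eqref{eq:class}. The functions $\phi_\lambda=1-\lambda+\lambda\phi$, for $\lambda\in[0,1]$, also satisfy it. Let $\lambda_n\to\lambda$, and let $\Sigma_n$ be an embedded sphere solving $H=\phi_{\lambda_n}(\mu)$. Comparison with a supporting plane $x=c$ shows that its normal points outward. By Theorem \ref{th:alex}, its Jacobian $J_n$ is positive.

The bilinear term in \eqref{eq:S} has norm at most $1$. So $J_n<0$ at any point where $\kappa_2<-1$ and $\kappa_1>1$. Since $H>0$, we deduce that $\kappa_2\geq-1$. Thus $\mu\leq H+1$, and \eqref{eq:class} bounds the second fundamental forms of the $\Sigma_n$ uniformly. The interior $C^{2,\alpha}$ estimates in two variables \cite[Chapter 17]{GT} and the Schauder estimates then bound all their derivatives.

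Choose a point on each $\Sigma_n$, and left translate it to the origin. A subsequence converges smoothly on compact sets to a complete, simply connected, immersed solution of $H=\phi_\lambda(\mu)$. We call any such surface a \emph{limit}. By a diagonal argument, pointed limits of left translates of a limit are again limits.

On $\Sigma_n$, the zeros of $N_1$ lie in a plane of symmetry $x=c$. Limits therefore have the following property.
\begin{itemize}
\item[$(*)$] If $N_1$ changes sign on a limit, all the points where it does so lie in one plane $x=c$, and the limit is symmetric with respect to this plane. The same holds for $N_2$ and a plane $y=c$.
\end{itemize}

\begin{lemma}\label{lem:lim}
If a limit is tangent to a nonzero combination $K$ of $F_1,F_2,F_3$, then it is a tube after a left translation.
\end{lemma}

\begin{proof}
Suppose first that $K=\alpha_1F_1+\alpha_2F_2$. Along a unit speed curve orthogonal to $K$, write $N=\cos\theta\,n+\sin\theta\,E_3$, where $n$ is a unit vector orthogonal to $K$ and $E_3$. The tangent to the curve is $-\sin\theta\,n+\cos\theta\,E_3$. Since $dN(K)=0$, we have $\theta'=2H$, so $\theta$ takes all real values.

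If $\alpha_1\alpha_2\neq0$, then $N_1$ changes sign along the orbit $\theta=\pi/2$. This orbit lies in no plane $x=c$, which contradicts $(*)$.

If $K=F_1$, take $n=E_2$. Then $N_2$ changes sign at $\theta=\pm\pi/2$, and $y'=-e^z\sin\theta$, $z'=\cos\theta$. By \eqref{eq:S}, one principal curvature is $\sin\theta$. So $H(\theta)$ is the unique solution of $H=\phi_\lambda(H-\sin\theta)$. As $\phi_\lambda$ is even and nondecreasing on $[0,\infty)$, we get $H(\theta)\leq H(-\theta)$ for $0<\theta<\pi/2$. Also $z(\theta)>z(-\theta)$ there. Hence
$$y(\pi/2)-y(-\pi/2)=-\frac12\int_0^{\pi/2}\Big(\frac{e^{z(\theta)}}{H(\theta)}-\frac{e^{z(-\theta)}}{H(-\theta)}\Big)\sin\theta\,d\theta<0,$$
again contradicting $(*)$. The case $K=F_2$ follows by applying $\rho$.

After a left translation, we may therefore assume that $K=F_3$. The function $h$ is bounded. Otherwise, translating to the origin points where $h\to\infty$ would give a limit tangent to a combination of $F_1$ and $F_2$.

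Since $N_3=XN_1-YN_2$, we have $h^2(N_1^2+N_2^2)\geq1$. By \eqref{eq:T}, the bounded plane curve $(X,Y)$ has speed at least $1$. So $X$ and $Y$ cannot both be eventually monotone, and $(N_1,N_2)$ meets the coordinate axes infinitely often. By \eqref{eq:T} and \eqref{eq:frame},
$$hN_2'=2HN_1(1+X^2)\ \text{ where }N_2=0,\qquad hN_1'=-2HN_2(1+Y^2)\ \text{ where }N_1=0.$$
Thus $(N_1,N_2)$ always crosses the axes transversely and counterclockwise. Let $(0,\Lambda)$ be a maximal bounded interval on which $N_1,N_2>0$. By $(*)$, the orbits $s=0$ and $s=\Lambda$ lie in planes of symmetry. These planes must be $y=0$ and $x=0$, because they contain orbits of $F_3$. Finally, \eqref{eq:T} gives $X,Y>0$ on $(0,\Lambda)$.
\end{proof}

\begin{proposition}\label{pr:J}
There is $c>0$ such that $J_n\geq c$ on $\Sigma_n$ for all $n$.
\end{proposition}

\begin{proof}
Suppose not. Choose the base points $m_n$ where $J_n$ is smallest, and pass to a subsequence with $J_n(m_n)\to0$. We get a limit $\Sigma$ with $J\geq0$, and $J=0$ at the base point $m$.

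Since $\tr dN>0$, the rank of $dN$ at $m$ is one. So we can choose a basis of the span of $F_1,F_2,F_3$ whose Jacobi fields $v_1,v_2,v$ satisfy $v_1\neq0$, $d(v_2/v_1)\neq0$ and $v=dv=0$ at $m$. By Lemma \ref{lem:Wr} and the strong maximum principle, $J\equiv0$ near $m$. In the notation of \eqref{eq:beta}, this says that $\beta_r=0$. Then $\beta_{\alpha\alpha}=0$, so $\beta=0$. By unique continuation, $v\equiv0$ on $\Sigma$. By Lemma \ref{lem:lim}, we may assume that $\Sigma$ is a tube.

By \eqref{eq:omega}, Lemma \ref{lem:Wr}(2) applies to the pair $u_1,u_2$ at every point of $\Sigma$. We call the resulting equation $(E)$. It is invariant under translations in $t$ and under the reflections in $s=0$ and $s=\Lambda$, since these maps multiply $u_1$ and $u_2$ by constants. The functions $J_n/J_n(m_n)\geq1$ solve the corresponding equations on $\Sigma_n$. By the Harnack inequality and the Schauder estimates, a subsequence converges to a solution
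$$j_\infty\geq1$$
of $(E)$, defined on all of $\Sigma$.

Let $f$ be as in Proposition \ref{pr:sturm}. Up to sign, $\Wr(u_1,u_2,f)$ equals
$$j(s)=\frac{fp'-2f'p}{h},$$
so $j$ also solves $(E)$. It is even in $s$. By \eqref{eq:der}, $p'(0)>0>p'(\Lambda)$, and in particular $j(0)>0$. We distinguish two cases.

If $j$ has a zero in $(0,\Lambda]$, let $s_1$ be the first one. Let $\bar j$ be $j$ on $|s|\leq s_1$ and $0$ elsewhere.

If $j>0$ on $[0,\Lambda]$, then $f(\Lambda)<0$. By Proposition \ref{pr:sturm}, $f'(\Lambda)<0$. Since $p$ is odd and $h$ is even about $\Lambda$, we get $j'(\Lambda)=-f'(\Lambda)p'(\Lambda)/h(\Lambda)<0$. Let $\bar j$ be the $2\Lambda$-periodic extension of $j|_{[-\Lambda,\Lambda]}$. It solves $(E)$ except at the odd multiples of $\Lambda$, where its derivative jumps upward.

In both cases $\bar j/j_\infty$ has a finite positive supremum. We replace $j_\infty$ by a limit of its translates in $t$, and in the second case also by multiples of $2\Lambda$ in $s$. By the Harnack inequality, we may then assume that the supremum is attained. It cannot be attained where $\bar j=0$, nor where $\bar j'$ jumps upward. So it is attained inside a strip on which $\bar j$ is a positive solution of $(E)$. By the strong maximum principle, $\bar j/j_\infty$ is constant on that strip. The supremum is then attained on the boundary of the strip, which we have just excluded.
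\end{proof}

\begin{theorem}\label{th:hopf}
Let $\phi$ satisfy \eqref{eq:class}. Then \eqref{eq:W} has an embedded solution in $\Sol$ diffeomorphic to $\mathbb{S}^2$. Up to left translation, it is the only immersed sphere and the only compact embedded surface satisfying \eqref{eq:W}.
\end{theorem}

\begin{proof}
By Theorem \ref{th:alex}, only existence has to be shown. Let $\mathcal I$ be the set of $\lambda\in[0,1]$ for which $H=\phi_\lambda(\mu)$ has an embedded sphere as a solution. By \cite{DM}, there is an embedded sphere with $H=1$, so $0\in\mathcal I$.

\emph{The set $\mathcal I$ is open.} Let $\Sigma$ be an embedded solution. We may assume that it is invariant under the group $\Gamma$ generated by $\rho$ and the two reflections. Let $v$ be a $\Gamma$-invariant Jacobi field. For a suitable constant $c$, the field $v-cu_3$ vanishes at a pole, and this zero is critical by symmetry. By Lemma \ref{lem:nodal}(3), $v=cu_3$. Since $u_3$ is odd under $\rho$, we get $v=0$.

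On $\Gamma$-invariant H\"older spaces, $\cL$ has index zero, since it can be deformed to $\Delta-1$ through invariant elliptic operators. It is therefore invertible, and the implicit function theorem applies.

\emph{The set $\mathcal I$ is closed.} Let $\Sigma_n$ be as above, placed symmetrically with respect to $x=0$ and $y=0$. The curvature bound and Proposition \ref{pr:J} bound $(dN)^{-1}$ uniformly, so the diameters of the $\Sigma_n$ are bounded. After vertical translations, a subsequence converges smoothly to a symmetric immersed sphere $\Sigma$ whose Gauss map is a diffeomorphism. It remains to see that $\Sigma$ is embedded.

The curve $\{N_1=0\}$ lies in the plane $x=0$, whose metric is conformally Euclidean in the coordinates $(y,e^z)$. Its normal $(N_2,N_3)$ turns once, monotonically, so it is a convex Jordan curve in these coordinates. The disk $\{N_1>0\}$ projects to $x=0$ by a local diffeomorphism. By a degree argument, it is a graph over the interior of that curve. It lies in $\{x\geq0\}$, as a limit of such graphs. It does not touch the totally geodesic plane $x=0$, since at a contact point we would have $S\leq0$, whereas $H>0$. By symmetry, $\Sigma$ is embedded.

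Hence $\mathcal I=[0,1]$, and the case $\lambda=1$ is the assertion.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AR} U. Abresch, H. Rosenberg, A Hopf differential for constant mean curvature surfaces in $\mathbb{S}^2\times\R$ and $\mathbb{H}^2\times\R$, \emph{Acta Math.} 193 (2004), 141--174.

\bibitem{AR2} U. Abresch, H. Rosenberg, Generalized Hopf differentials, \emph{Mat. Contemp.} 28 (2005), 1--28.

\bibitem{Be} L. Bers, Local behavior of solutions of general linear elliptic equations, \emph{Comm. Pure Appl. Math.} 8 (1955), 473--496.

\bibitem{BGM} A. Bueno, J. A. G\'alvez, P. Mira, The global geometry of surfaces with prescribed mean curvature in $\R^3$, \emph{Trans. Amer. Math. Soc.} 373 (2020).

\bibitem{DGP} L. Damascelli, M. Grossi, F. Pacella, Qualitative properties of positive solutions of semilinear elliptic equations in symmetric domains via the maximum principle, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 16 (1999), 631--652.

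\bibitem{DM} B. Daniel, P. Mira, Existence and uniqueness of constant mean curvature spheres in $\Sol$, \emph{J. Reine Angew. Math.} 685 (2013), 1--32.

\bibitem{EGR} J. M. Espinar, J. A. G\'alvez, H. Rosenberg, Complete surfaces with positive extrinsic curvature in product spaces, \emph{Comment. Math. Helv.} 84 (2009), 351--386.

\bibitem{F} I. Fern\'andez, Rotational elliptic Weingarten surfaces in $\mathbb{S}^2\times\R$ and the Hopf problem, arXiv:2211.11373.

\bibitem{GM1} J. A. G\'alvez, P. Mira, Uniqueness of immersed spheres in three-manifolds, \emph{J. Differential Geom.} 116 (2020), 459--480.

\bibitem{GM2} J. A. G\'alvez, P. Mira, Rotational symmetry of Weingarten spheres in homogeneous three-manifolds, \emph{J. Reine Angew. Math.} 773 (2021), 21--66.

\bibitem{GT} D. Gilbarg, N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, Classics in Mathematics, Springer, 2001.

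\bibitem{M} W. H. Meeks III, Constant mean curvature spheres in $\Sol$, \emph{Amer. J. Math.} 135 (2013), 763--775.

\bibitem{MMPR} W. H. Meeks III, P. Mira, J. P\'erez, A. Ros, Constant mean curvature spheres in homogeneous three-manifolds, \emph{Invent. Math.} 224 (2021), 147--244.

\end{thebibliography}

\end{document}
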